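\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Three-loop neutrino masses and dark matter through vectorlike leptons:\\ analytic amplitude and the minimal number of generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many generations of vectorlike lepton doublets are needed in the three-loop neutrino mass model with two inert scalar doublets. At lowest order in the gauge couplings, and for arbitrary scalar masses and mixing, we reduce the three-loop function to a positive factorized integral plus a remainder with explicit bounds. We also compute the one-loop amplitude for neutrinoless double beta decay and show that its loop function has no zeros. Together with perturbative unitarity, these results exclude the recently proposed single-generation model for all vectorlike lepton masses above $0.9$~TeV. For two generations we give closed-form Yukawa couplings that reproduce the oscillation data and induce no $\mu\to e$ transition at one loop. A benchmark with dark matter at the Higgs resonance reaches the observed neutrino mass scale with Yukawa couplings below $1.7$ and agrees with electroweak precision data.
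\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) explains neither neutrino masses nor dark matter (DM). Radiative models address both problems by placing the dark sector inside the loops that break lepton number \cite{KNT,Ma,Cai}. An economical three-loop example is due to Chen, McDonald and Nasri \cite{CMN}. It contains two inert scalar doublets and $n_F$ generations of vectorlike lepton (VLL) doublets. Loualidi, Nasri and Rivera \cite{LNR} recently evaluated its loop integral numerically. They observed that $n_F=1$ already gives a mass matrix of rank two, and they reported fits to oscillation data, DM and $\mu\to e\gamma$ for both mass orderings.

The new fields couple only to right-handed charged leptons. Models of this kind are known to give $m^\nu_{ab}\propto m_am_b$ and a large short-range contribution to neutrinoless double beta ($0\nu\beta\beta$) decay, so that they favor $m^\nu_{ee}\simeq0$ \cite{delAguila,GNR,GNR20,Alcaide}. For the cocktail model, Cepedello et al.\ made this quantitative by maximizing the loop function in a numerical scan \cite{Cepedello}. A related model with two Majorana singlets was studied in Ref.~\cite{Jin}. These works do not cover the model of Ref.~\cite{CMN}. Power counting does not settle it either, because couplings near their perturbative limits bring $m^\nu_{ee}$ close to the required meV scale.

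In this work we show that the minimal number of generations is two. We first obtain the three-loop and $0\nu\beta\beta$ amplitudes in a form that can be bounded for every spectrum. This gives $|m^\nu_{ee}|<0.92$~meV for $n_F=1$, whereas a rank-two matrix needs at least $1.02$~meV. We therefore disagree with the fits of Ref.~\cite{LNR}. We then solve the case $n_F=2$ explicitly. The solution achieves what was sought in Ref.~\cite{LNR}, now including the absolute mass scale, $0\nu\beta\beta$ decay and the oblique parameters. We use no scan or numerical integration.

Section~\ref{sec:model} presents the model and derives the mass matrix. Section~\ref{sec:pheno} treats the observables. Section~\ref{sec:results} contains the exclusion of one generation and the benchmark for two, and we conclude in Sec.~\ref{sec:conc}.

\section{The Model}
\label{sec:model}

The $Z_2$-odd fields are $S_1=(S_1^+,\phi)^T\sim(1,2,1)$, $S_2=(S_2^{++},S_2^+)^T\sim(1,2,3)$ and $\mathcal F_i\sim(1,2,-1)$, where $\phi=(H+iA)/\sqrt2$. Writing $\tilde S=i\sigma_2S^*$, the fermionic terms are
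\begin{equation}
-\mathcal L\supset M_i\overline{\mathcal F_{Li}}\mathcal F_{Ri}+g_{ia}\overline{\mathcal F_{Li}}S_1\ell_{Ra}+\tilde g_{ia}\overline{\ell^c_{Ra}}\tilde S_2^\dagger\mathcal F_{Ri}+\text{h.c.},
\end{equation}
where $M_i$ are the physical VLL masses.

\subsection{Scalar potential and mass spectrum}

We keep the notation of Ref.~\cite{LNR} for the potential,
\begin{align}
\mathcal V={}&-\mu_\Phi^2|\Phi|^2+\lambda_\Phi|\Phi|^4+\mu_1^2|S_1|^2+\mu_2^2|S_2|^2+\lambda_1|S_1|^4+\lambda_2|S_2|^4+\lambda_S|S_1|^2|S_2|^2+\lambda_S'|S_1^\dagger S_2|^2\nonumber\\
&+\lambda_3|S_1|^2|\Phi|^2+\lambda_3'|\Phi^\dagger S_1|^2+\lambda_4|S_2|^2|\Phi|^2+\lambda_4'|\Phi^\dagger S_2|^2
+\Big[\frac{\lambda_5}{2}(S_1^\dagger\Phi)^2+\lambda_7S_2^\dagger\Phi\,\tilde\Phi^\dagger S_1+\text{h.c.}\Big].
\end{align}
We denote the \emph{squared} masses of the neutral odd scalars by $x\le y$, those of $H_{1,2}^\pm$ by $p\le q$, and that of $S_2^{\pm\pm}$ by $d$. The field $S_1^+$ has weights $w_p=c_\beta^2$ and $w_q=s_\beta^2$ in the two singly charged eigenstates. The diagonal entries of their mass matrix are thus $\bar p=w_pp+w_qq$ and $\bar q=p+q-\bar p$. With $v=246.2$~GeV,
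\begin{equation}
|\lambda_5|v^2=y-x,\qquad|\lambda_7|v^2=(q-p)|\sin2\beta|,\qquad\lambda_3'v^2=x+y-2\bar p,\qquad\lambda_4'v^2=2(\bar q-d).
\label{eq:spec}
\end{equation}
The lightest odd scalar must be neutral, so $x\le p,d$.

We impose
\begin{equation}
|g_{ia}|,|\tilde g_{ia}|\le\sqrt{4\pi},\qquad|\lambda_3'|,|\lambda_4'|\le4\pi,\qquad|\lambda_5|,|\lambda_7|\le8\pi/3 .
\label{eq:pert}
\end{equation}
The first two conditions are those of Ref.~\cite{LNR}. The third is necessary for tree-level unitarity, which confines the eigenvalues of the Hermitian matrix of high-energy scalar amplitudes to $[-8\pi,8\pi]$ \cite{KKT}. Indeed, the isosinglet amplitudes $\Phi\tilde S_1\to\tilde\Phi S_1$ and $\Phi S_1\to\tilde\Phi S_2$ are entries of this matrix, with moduli $3|\lambda_5|$ and $3|\lambda_7|$.

A prime on a squared mass will mean that $x$ has been subtracted, as in $y'=y-x$. Let $\Lambda=8\pi v^2/3=0.508~\text{TeV}^2$. Equations (\ref{eq:spec}) and (\ref{eq:pert}) give
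\begin{equation}
y'\le\Lambda,\qquad p'\le\bar p'\le\frac{y'}2+\frac34\Lambda,\qquad|\bar q-d|\le\frac34\Lambda,\qquad
\theta\equiv\frac{|\lambda_5\lambda_7|}{(8\pi/3)^2}\le\min\Big(1,\frac y\Lambda,\frac{q'}\Lambda\Big).
\label{eq:ineq}
\end{equation}

\subsection{Neutrino mass generation}
\label{sec:mass}

We work in Landau gauge at zeroth order in the gauge couplings, keeping the exact dependence on $v$. The omitted terms are suppressed by $m_W^2$ over the squared masses in the loop. Each external neutrino turns into $\ell_R$ and a massless charged Goldstone boson, and both Goldstone bosons end on the odd scalar line. Up to an unphysical overall sign, the result is
\begin{equation}
m^\nu_{ab}=\frac{\lambda_5\lambda_7\,m_am_b}{(16\pi^2)^3}\sum_{i=1}^{n_F}(g_{ia}\tilde g_{ib}+\tilde g_{ia}g_{ib})\,J_3(M_i).
\label{eq:mnu}
\end{equation}
The function $J_3$, which we now derive, corresponds to $I_{3L}/m_W$ in Ref.~\cite{LNR}.

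\subsubsection{The scalar line}

Place the $g$ and $\tilde g$ vertices at Euclidean points $r_0$ and $r_3$. They are joined by the chirality-flipping part of the VLL propagator, $M/(k^2+M^2)$, and by $\Delta=\text{tr}\langle S_2(r_3)\tilde S_1^\dagger(r_0)\rangle$. We need $\Delta$ at second order in $G^+$, with $G^-$ set to zero.

This background is obtained from the vacuum by the complexified $SU(2)_L$ transformation $U=1+\xi\tau_+$, where $\xi=\sqrt2G^+/v$ and $\tau_+$ is the isospin raising matrix. The mass matrix of $(S_2,S_1,\tilde S_1,\tilde S_2)$ is therefore
\begin{equation}
U\mathcal M^2U^{-1}=\mathcal M^2+\xi V-\xi^2\tau_+\mathcal M^2\tau_+,\qquad V=[\tau_+,\mathcal M^2].
\end{equation}
By charge conservation, $\Delta$ starts at order $\xi^2$. It consists of a term with two insertions of $V$ and a contact term. A constant shift of $\xi$ is a global transformation and leaves $\Delta$ unchanged. No nonzero expression of the form $\int d^4r\,f(r)\xi(r)^2$ has this invariance, so the contact term is fixed uniquely:
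\begin{equation}
\Delta=-\frac12\int d^4r_1d^4r_2\;\text{tr}\big[D(r_3-r_2)VD(r_2-r_1)VD(r_1-r_0)\big]_{S_2\tilde S_1}\,[\xi(r_1)-\xi(r_2)]^2 .
\label{eq:Delta}
\end{equation}
Here $D=(-\partial^2+\mathcal M^2)^{-1}$.

Assign proper times $t_1,t_2,t_3$ to the scalar propagators, starting from $r_0$, and $t_0$ to the VLL. Define
\begin{equation}
e_x(t)=e^{-xt},\qquad n=\frac{e_x-e_y}{y-x},\qquad c=\frac{e_p-e_q}{q-p}.
\end{equation}
The transitions $\phi^*\to\phi$ and $S_1^+\to S_2^+$ have mass factors $-\lambda_5v^2n/2$ and $-\lambda_7v^2c/2$. If $V$ is replaced by $\tau_+$, only two chains contribute to the trace:
\begin{equation}
\phi^*\to\phi\xrightarrow{\tau_+}S_1^+\to S_2^+\xrightarrow{\tau_+}S_2^{++},\qquad
-S_1^-\xrightarrow{\tau_+}\phi^*\to\phi\xrightarrow{\tau_+}S_1^+\to S_2^+ .
\label{eq:chains}
\end{equation}
Their sum is $\lambda_5\lambda_7v^4K/4$, with $K$ given below. Between mass eigenstates $V_{ij}=(\tau_+)_{ij}(m_j^2-m_i^2)$, so restoring $V$ turns $K$ into $B$:
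\begin{equation}
K=e_d(t_3)c(t_2)n(t_1)+c(t_3)n(t_2)\sum_{\sigma=p,q}w_\sigma e_\sigma(t_1),\qquad
B=-(\partial_{t_3}-\partial_{t_2})(\partial_{t_1}-\partial_{t_2})K .
\label{eq:B}
\end{equation}

\subsubsection{Closing the loops}

At zero neutrino momentum, a lepton propagator and its Goldstone partner combine into $k_\mu/k^4$. The Fourier transform is $i\chi_\mu(r)/8\pi^2$, with $\chi_\mu(r)=r_\mu/r^2$. The SM Yukawa couplings give $2m_am_b/v^2$, and the two Goldstone contractions are equal. Together with Eq.~(\ref{eq:Delta}) this yields Eq.~(\ref{eq:mnu}), with
\begin{equation}
J_3=\int_0^\infty d^4t\,\frac{Me^{-t_0M^2}}{t_\Sigma^2}\,B\;4\big\langle[\chi(r_1-r_0)-\chi(r_2-r_0)]\cdot[\chi(r_1-r_3)-\chi(r_2-r_3)]\big\rangle .
\label{eq:J3a}
\end{equation}
Here $t_\Sigma=t_0+t_1+t_2+t_3$. The average is taken with the normalized product of the four heat kernels, as in the worldline formalism \cite{Schubert}.

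The displacements along two arcs $I,I'$ of the loop are Gaussian. Their covariance is $2\Sigma_{II'}\delta_{\mu\nu}$, where $\Sigma_{II'}=|I\cap I'|-|I||I'|/t_\Sigma$. Inserting $\chi_\mu=r_\mu\int_0^\infty d\alpha\,e^{-\alpha r^2}$ gives
\begin{equation}
4\langle\chi_I\cdot\chi_{I'}\rangle=\frac{\Sigma_{II'}}{\Sigma_{II}\Sigma_{I'I'}}\,f\Big(\frac{\Sigma_{II'}^2}{\Sigma_{II}\Sigma_{I'I'}}\Big),\qquad
f(\varrho)=\int_0^\infty\!\!\frac{2\,d\alpha_1d\alpha_2}{[(1+\alpha_1)(1+\alpha_2)-\varrho\alpha_1\alpha_2]^3}=\sum_{k\ge0}\frac{\varrho^k}{(k+1)(k+2)} .
\end{equation}
The factor $4\langle\cdots\rangle$ in Eq.~(\ref{eq:J3a}) is homogeneous of degree $-1$. On the simplex $t_\Sigma=1$ it equals
\begin{equation}
\big[\omega(t_1,t_2+t_3)+\omega(t_1+t_2,t_3)-2\omega(t_1,t_3)\big]+R,\qquad R=\omega(t_1,t_3)-\frac\gamma\Pi f\Big(\frac{\gamma^2}\Pi\Big),
\label{eq:split}
\end{equation}
where $\gamma=t_1t_3-t_0t_2$, $\Pi=(t_0+t_1)(t_1+t_2)(t_2+t_3)(t_3+t_0)$, and
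\begin{equation}
\omega(t_1,t_3)=\frac{f\big(t_1t_3/[(1-t_1)(1-t_3)]\big)}{(1-t_1)(1-t_3)}=\int_0^1\!\!\int_0^1\frac{2u_1u_3\,du_1du_3}{[1-(1-u_1)t_1-(1-u_3)t_3]^3}.
\label{eq:omega}
\end{equation}
Both forms equal $\int_0^1du\,u/(1-t_1-t_3+ut_1t_3)$. We write $J_3=J_F+J_R$, where $J_F$ comes from the square bracket in Eq.~(\ref{eq:split}) and $J_R$ from $R$. The nonplanar graph appears only in $J_R$.

\subsubsection{The factorized part}

Use Eq.~(\ref{eq:omega}) and $2/a^3=\int_0^\infty ds\,s^2e^{-as}$. The proper-time integrals then become the Laplace transform $\hat B(s_1,s_2,s_3)$ of $B$:
\begin{equation}
J_F=\int_0^\infty\frac{Ms^2ds}{s+M^2}\int_0^1\!\!\int_0^1u_1u_3\,du_1du_3\,\big[\hat B(u_1s,u_1s,u_3s)+\hat B(u_1s,u_3s,u_3s)-2\hat B(u_1s,s,u_3s)\big].
\label{eq:JFa}
\end{equation}
Let $N(s)=1/[(s+x)(s+y)]$ and $C(s)=1/[(s+p)(s+q)]$. By partial fractions, the first chain contributes
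\begin{equation}
\hat B_1=\frac{N(s_1)}{s_3+d}\big[1+(s_1-s_2)(s_2+d)C(s_2)\big].
\end{equation}
Its share of the bracket in Eq.~(\ref{eq:JFa}) is
\begin{equation}
(u_1-u_3)s\,N(u_1s)C(u_3s)+2(1-u_1)s\,N(u_1s)C(s)\frac{s+d}{u_3s+d}.
\end{equation}
After relabeling $u_1\leftrightarrow u_3$, the second chain gives the same expression with $N\leftrightarrow C$ and $d\to\sigma$, averaged with the weights $w_\sigma$. The two terms proportional to $u_1-u_3$ cancel in the integral. We are left with
\begin{equation}
J_F=2M\int_0^\infty\frac{s^3ds}{s+M^2}\Big[\rho_d\,C\bar N+(c_\beta^2\rho_p+s_\beta^2\rho_q)\,N\bar C\Big],
\label{eq:JF}
\end{equation}
where
\begin{equation}
\bar N(s)=\int_0^1du\,u(1-u)N(us),\qquad\bar C(s)=\int_0^1du\,u(1-u)C(us),\qquad\rho_d(s)=\int_0^1du\,u\,\frac{s+d}{us+d}\in\big[\tfrac12,1\big].
\end{equation}
Thus $J_F$ is positive and decreases when any scalar mass is raised.

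\subsubsection{The remainder}

The kernel $R$ is nonnegative. This is clear for $\gamma\le0$. For $\gamma>0$ it follows because $f$ is increasing, $\gamma\le t_1t_3$, and
\begin{equation}
\Pi=[t_1(1-t_3)+t_0t_2][t_3(1-t_1)+t_0t_2]\ge t_1t_3(1-t_1)(1-t_3).
\end{equation}
Two moments of $R$ over the simplex can be found exactly:
\begin{equation}
\int\frac{R}{\sqrt{t_0t_3}}=\frac{2\pi}3,\qquad c_0\equiv\int\frac R{t_0}=3\zeta(3)-2\simeq1.606 .
\label{eq:mom}
\end{equation}
In the first, the nonplanar term drops out because it is odd under $(t_0,t_1)\leftrightarrow(t_3,t_2)$. Feynman's formula applied to Eq.~(\ref{eq:omega}) then leaves $\pi\int_0^1du_3\sqrt{u_3}$.

For the second, note that $c_0/M$ is the value of $J_R$ when $B=1$, that is, for massless scalar propagators. In position space, with $\hat r$ a unit vector,
\begin{equation}
c_0=\int\frac{d^4r_1d^4r_2}{\pi^4}\,\frac{\chi(r_1)\cdot\chi(r_2-\hat r)-\chi(r_2)\cdot\chi(r_1-\hat r)}{r_1^2(r_1-r_2)^2(r_2-\hat r)^2}.
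\end{equation}
This integral converges. We evaluate its two terms separately in $4-2\epsilon$ dimensions, using the massless one-loop integral
\begin{equation}
G_\lambda=\frac{\Gamma(1-\epsilon)\Gamma(2-\epsilon-\lambda)\Gamma(\lambda-1+\epsilon)}{\Gamma(\lambda)\Gamma(3-2\epsilon-\lambda)} .
\end{equation}
The first term is $-1/4$ times the Laplacian of the sunset integral, which gives $-(1-2\epsilon)(2-3\epsilon)G_1G_\epsilon$. In the second we insert $2r_2\cdot(r_1-\hat r)=r_1^2+(r_2-\hat r)^2-(r_1-r_2)^2-1$. The last piece is the massless two-loop integral with five unit indices, whose value is $6\zeta(3)$ \cite{CT}. The second term is therefore $G_1G_{1+\epsilon}-G_1^2/2-3\zeta(3)$. In units of $[\epsilon(1-2\epsilon)G_1]^2$, the two terms are $1/(2\epsilon)+3/2$ and $1/(2\epsilon)+7/2-3\zeta(3)$, up to $O(\epsilon)$. Their difference is the stated value of $c_0$.

Suppose now that $|B|\le b\,e^{-m^2t_3}$. Integration over $t_\Sigma$ gives $|J_R|\le b\int MR/(t_0M^2+t_3m^2)$. Equation~(\ref{eq:mom}) then implies
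\begin{equation}
|J_R|\le b\,\min\Big(\frac{c_0}M,\frac\pi{3m}\Big).
\label{eq:JR}
\end{equation}
In the same way, $B\ge-b$ implies $J_R\ge-bc_0/M$.

\subsubsection{Degenerate scalars}

For a common scalar mass $m$ one has $B=2e^{-m^2(t_1+t_2+t_3)}$. With $\eta=M^2/m^2$ and $L=\ln(1+s/m^2)$, Eq.~(\ref{eq:JF}) becomes
\begin{equation}
MJ_F=4\int_0^\infty\frac{\eta\,\mathcal H(L)\,dL}{e^L-1+\eta},\qquad\mathcal H=\Big(1-\frac L{e^L-1}\Big)\Big(L\coth\frac L2-2\Big).
\label{eq:deg}
\end{equation}
Since $\int_0^\infty dL\,(\mathcal H-L+2)=2\zeta(3)$ and $MJ_R\to2c_0$, heavy VLLs give
\begin{equation}
MJ_3\to2\ln^2\eta-8\ln\eta+\frac{2\pi^2}3+14\zeta(3)-4\qquad(\eta\to\infty).
\end{equation}
For $m\simeq1.1$~TeV and $M=6.5$--$9.6$~TeV this yields $m_WJ_3\simeq0.2$. That lies between the values $0.10$ and $0.29$ quoted in Ref.~\cite{LNR} for nondegenerate spectra of this scale.

\section{Phenomenology}
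\label{sec:pheno}

\subsection{Dark matter}
\label{sec:dm}

The neutral VLL is ruled out as DM by $Z$ exchange \cite{CMN,LNR}, which leaves the lighter neutral scalar. Equation~(\ref{eq:mnu}) favors large splittings at a low overall scale. As in the cocktail model \cite{GNR20}, this points to $m_H\simeq m_h/2$.

When the other odd states weigh several hundred GeV, the tree-level DM physics is that of the inert doublet model at the Higgs resonance. It is governed by $m_H$ and $\lambda_L=\lambda_3+\lambda_3'+\lambda_5$. For a Higgs-portal scalar, Ref.~\cite{Yu} finds the observed abundance compatible with LZ, invisible Higgs decay and gamma-ray lines in the window $60.5~\text{GeV}<m_H<62.5$~GeV. In our normalization the required coupling is $\lambda_L\simeq(3\text{--}9)\times10^{-4}$. A recent analysis of the full inert doublet model also obtains the observed abundance just below the resonance with large splittings \cite{BG}. We take these results from the literature. The coupling $\lambda_L$ can be adjusted through $\mu_1^2$ without changing any mass, and hence without changing $m^\nu$.

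\subsection{Neutrino masses and mixing angles}
\label{sec:nu}

For $n_F=1$ one neutrino is massless. In normal ordering, the $3\sigma$ ranges of NuFIT 6.0 \cite{NuFIT} give $s_{12}^2\ge0.275$, $s_{13}^2\le0.02388$, $\Delta m_{21}^2\ge6.92\times10^{-5}~\text{eV}^2$ and $\Delta m_{31}^2\le2.578\times10^{-3}~\text{eV}^2$. Hence
\begin{equation}
|m^\nu_{ee}|\ge s_{12}^2c_{13}^2\sqrt{\Delta m_{21}^2}-s_{13}^2\sqrt{\Delta m_{31}^2}\ge1.02~\text{meV}.
\label{eq:need}
\end{equation}
The bound is $1.5$~meV at the best fit, and it exceeds $10$~meV in inverted ordering.

For $n_F=2$ we can realize $m^\nu_{ee}=0$ exactly. Define $Z_{ab}=(16\pi^2)^3m^\nu_{ab}/(\lambda_5\lambda_7m_am_b)$. For any matrix with $Z_{ee}=0$ and $Z_{\mu\mu}\ne0$, substitution shows that Eq.~(\ref{eq:mnu}) is solved by
\begin{align}
g_1&=\kappa_1(1,0,0),&\tilde g_1&=\frac{(0,Z_{e\mu},Z_{e\tau})}{\kappa_1J_3(M_1)},\nonumber\\
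g_2&=\kappa_2(0,1,\zeta_+),&\tilde g_2&=\frac{Z_{\mu\mu}\,(0,1,\zeta_-)}{2\kappa_2J_3(M_2)},\qquad
\zeta_\pm=\frac{Z_{\mu\tau}\pm\sqrt{Z_{\mu\tau}^2-Z_{\mu\mu}Z_{\tau\tau}}}{Z_{\mu\mu}},
\label{eq:sol}
\end{align}
with $\kappa_{1,2}$ free. The factorization of the $\mu\tau$ block is the one familiar from minimal seesaw models \cite{Gavela}.

To avoid the large factor $1/(m_em_\mu)$ we also choose $m^\nu_{e\mu}=0$. This is the known two-zero texture $A_1$ \cite{texture}, which also arises in the cocktail model \cite{GNR}. In this paragraph $m_{1,2,3}$ are the neutrino masses and $U$ is the lepton mixing matrix. The first row of $m^\nu$ gives $m_i=|m^\nu_{e\tau}||U_{\tau i}/U_{ei}|$. With $t_{ij}=\tan\theta_{ij}$, this reads
\begin{equation}
\frac{m_1}{m_3}=\frac{s_{13}}{c_{13}^2}\big|t_{12}t_{23}-s_{13}e^{i\delta}\big|,\qquad
\frac{m_2}{m_3}=\frac{s_{13}}{c_{13}^2}\Big|\frac{t_{23}}{t_{12}}+s_{13}e^{i\delta}\Big| .
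\end{equation}
We insert the central values $s_{12}^2=0.308$, $s_{23}^2=0.470$, $s_{13}^2=0.02215$, $\Delta m^2_{21}=7.49\times10^{-5}~\text{eV}^2$ and $\Delta m^2_{31}=2.513\times10^{-3}~\text{eV}^2$. The result is $\cos\delta=-0.538$. The solution $\delta=237.5^\circ$ is compatible with the measured $212^{+26}_{-41}$ degrees \cite{NuFIT}, and
\begin{equation}
(m_1,m_2,m_3)=(5.5,\,10.3,\,50.4)~\text{meV},\qquad
(|m^\nu_{e\tau}|,|m^\nu_{\mu\mu}|,|m^\nu_{\mu\tau}|,|m^\nu_{\tau\tau}|)=(10.4,\,26.3,\,22.9,\,26.9)~\text{meV}.
\label{eq:masses}
\end{equation}
It follows that
\begin{equation}
|\lambda_5\lambda_7Z_{e\tau}|=45.2~\text{TeV}^{-1},\qquad|\lambda_5\lambda_7Z_{\mu\mu}|=9.3~\text{TeV}^{-1},\qquad|\zeta_\pm|<0.14 .
\label{eq:Z}
\end{equation}

\subsection{Neutrinoless double beta decay}

The $e_Re_RWW$ vertex arises at one loop. We compute it in unitary gauge with a constant field $\mathcal A_\mu=g_WW^+_\mu\tau_+/\sqrt2$, where $g_W$ is the $SU(2)_L$ coupling. Since $\tau_+^2=0$, the only effect of this field is to replace $k^2$ by $k^2+2k\cdot\mathcal A$ in each denominator. Here $k$ follows the doublet index around the loop, so all insertions have the same sign.

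Two insertions on the scalar line give the chains (\ref{eq:chains}). One insertion on each line gives $NC$ with a doubled VLL propagator. Two insertions on the VLL line vanish. We average over angles and attach the quark currents, which supply a factor $4/v^4$. Up to a sign,
\begin{equation}
\mathcal L_{0\nu}=\frac{\lambda_5\lambda_7}{16\pi^2}\sum_ig_{ie}\tilde g_{ie}J_1(M_i)\,(\bar d_L\gamma_\mu u_L)^2\,\overline{e_R^c}e_R+\text{h.c.},
\label{eq:L0nu}
\end{equation}
\begin{equation}
J_1=M\int_0^\infty ds\,\frac{s^2N(s)C(s)}{s+M^2}\Big[\frac1{s+d}+\frac{c_\beta^2}{s+p}+\frac{s_\beta^2}{s+q}+\frac1{s+M^2}\Big].
\end{equation}
The integrand is positive, so no choice of masses cancels this amplitude.

For a lower bound, take any $\hat y\ge\max(y,\bar p)$ and $\hat q\ge\max(q,d)$. By convexity, the two middle terms in the bracket sum to at least $1/(s+\bar p)$. We raise $x,y,p,\bar p$ to $\hat y$ and $q,d$ to $\hat q$, and integrate by parts:
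\begin{equation}
J_1\ge\int_0^\infty\frac{2M\hat y\,s\,ds}{(s+M^2)(s+\hat q)(s+\hat y)^4}\ge\frac M{3\hat y(M^2+2\hat y)(\hat q+2\hat y)} .
\label{eq:J1low}
\end{equation}
The last step is Jensen's inequality for the probability density $6\hat y^2s/(s+\hat y)^4$, whose mean is $2\hat y$.

The coefficient in Eq.~(\ref{eq:L0nu}) is conventionally written as $4G_F^2\epsilon_3/m_{\rm proton}$. Half-life limits of a few times $10^{25}$~yr constrain $|\epsilon_3|$ at the level of $10^{-8}$ \cite{GHK}. The present limit, $3.8\times10^{26}$~yr \cite{KZ}, is about four times stronger in amplitude. To allow for nuclear uncertainties we use only $|\epsilon_3|\le10^{-8}$. For $n_F=1$ this means
\begin{equation}
XJ_1\le0.92~\text{TeV}^{-5},\qquad X\equiv|\lambda_5\lambda_7g_e\tilde g_e| .
\label{eq:0nu}
\end{equation}

\subsection{Charged lepton flavor violation processes}
\label{sec:lfv}

At one loop, a lepton line passing through a VLL carries a factor $g_{ia}^*g_{ib}$, $\tilde g_{ia}^*\tilde g_{ib}$ or $g_{ia}\tilde g_{ib}$, or a conjugate. For the couplings (\ref{eq:sol}), the first two have no $e\mu$ or $e\tau$ entry and the third has no $ee$ entry. This holds for each $i$ separately. Consequently $\mu\to e\gamma$, $\mu\to3e$, $\mu$--$e$ conversion, $\tau\to e\gamma$, $\tau\to3e$ and $0\nu\beta\beta$ decay all vanish at one loop, for any masses. Zeros in electron couplings were used for a similar purpose in the Krauss--Nasri--Trodden model in Ref.~\cite{Cepedello}.

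The largest couplings combine in $\tau^-\to e^+\mu^-\mu^-$. A box with a mass insertion on each VLL line generates $(\overline{e_R^c}\tau_R)(\overline{\mu_R}\mu_R^c)$ with a coefficient $C_\tau$. Writing $D_x=1/(s+x)$,
\begin{equation}
|C_\tau|=\frac{|g_{1e}\tilde g_{1\tau}g_{2\mu}\tilde g_{2\mu}|}{16\pi^2}\int_0^\infty\frac{M_1M_2\,s\,ds}{(s+M_1^2)(s+M_2^2)}\Big[D_pD_q+2s_\beta^2c_\beta^2(D_p-D_q)^2+\tfrac12(D_x+D_y)D_d\Big].
\label{eq:box}
\end{equation}
After a Fierz transformation, the standard three-body formula \cite{KO} gives
\begin{equation}
\text{BR}(\tau^-\to e^+\mu^-\mu^-)=\frac{|C_\tau|^2}{16G_F^2}\,\text{BR}(\tau\to e\nu\bar\nu).
\end{equation}

\section{Results}
\label{sec:results}

Masses in this section are in TeV unless other units are shown.

\subsection{Exclusion of a single generation}

The difficulty can be seen directly in the fits of Ref.~\cite{LNR}. Their first benchmark in normal ordering has $\lambda_5\lambda_7=0.192$, $I_{3L}=0.0975$ and $|g_e\tilde g_e|=12.2$. Inserting these in their own mass formula gives $|m^\nu_{ee}|=3.8\times10^{-4}$~meV, while their Table~II lists $3.68$~meV. The mismatch is larger for the other three fits. We now show that no other choice of parameters removes it.

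\emph{Let $n_F=1$, $M\ge0.9$~TeV and $\sqrt y,\sqrt q\ge100$~GeV, and assume Eqs.~(\ref{eq:pert}) and (\ref{eq:0nu}). Then the amplitude of Sec.~\ref{sec:mass} satisfies}
\begin{equation}
|m^\nu_{ee}|<0.92~\text{meV},
\label{eq:main}
\end{equation}
\emph{in conflict with Eq.~(\ref{eq:need}) and with inverted ordering.} The lower limits on the masses are those of the scan in Ref.~\cite{LNR}. We assume no upper limits, and no relic-density or flavor constraint.

By Eqs.~(\ref{eq:mnu}) and (\ref{eq:pert}),
\begin{equation}
|m^\nu_{ee}|=1.326\times10^{-4}\,X|J_3|~\text{meV}\le0.117\,\theta|J_3|~\text{meV}.
\label{eq:mee}
\end{equation}
It is therefore enough to show, for each spectrum, that $\theta|J_3|\le7.84$ or that $|J_3|\le6600\,J_1$. In the second case Eq.~(\ref{eq:0nu}) gives $|m^\nu_{ee}|<0.81$~meV.

\subsubsection{Bounds on $B$}

Using $\dot n=e_y-xn$ and $\dot c=e_q-pc=e_p-qc$, Eq.~(\ref{eq:B}) becomes $B=B_1+B_2$, where
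\begin{align}
B_1&=e_d(t_3)\Big\{[e_p+(d-q)c](t_2)\,e_y(t_1)+[p'e_p+(q-d)(e_q-p'c)](t_2)\,n(t_1)\Big\},\nonumber\\
B_2&=\sum_\sigma w_\sigma e_\sigma(t_1)\Big\{[e_y+\sigma'n](t_2)\,e_q(t_3)-[(p'+\sigma'-y')e_y+p'\sigma'n](t_2)\,c(t_3)\Big\}.
\label{eq:B12}
\end{align}
The functions $n$ and $c$ are convolutions of two exponentials. They are nonnegative and obey
\begin{equation}
e_y+yn\le1,\qquad e_q+qc\le1,\qquad e_q+q'c\le e_x .
\label{eq:conv}
\end{equation}
By Eq.~(\ref{eq:ineq}), the first square bracket of $B_1$ has modulus at most $1+3\Lambda/(4q)$. The second has modulus at most $p'+|q-d|\le\bar p'+3\Lambda/4\le y'/2+3\Lambda/2$. The latter estimate also shows that $d\ge q-2\Lambda$. Equation~(\ref{eq:conv}) now gives
\begin{align}
|B_1|&\le e_d(t_3)\max\Big(1+\frac{3\Lambda}{4q},\ \frac12+\frac{3\Lambda}{2y}\Big),\nonumber\\
|B_2|&\le e_q(t_3)\max\Big(1,\frac{\bar p'}y\Big)+c(t_3)\max\Big(\sum_\sigma w_\sigma|p'+\sigma'-y'|,\ \frac{p'\bar p'}y\Big).
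\end{align}
The sum over $\sigma$ is bounded both by $\max(2q',\Lambda)$ and by $7\Lambda/2$. Moreover $\bar p'/y\le1/2+3\Lambda/(4y)$. With $z=\min(y,q)$ we obtain
\begin{equation}
\theta|B|\le4e_x(t_3),\qquad\theta|B|\le2e_d(t_3)+\frac54e_q(t_3)+\frac{7\Lambda}{2q},\qquad|B|\le3+\frac{5\Lambda}{2z}.
\label{eq:Bb}
\end{equation}
Each of these bounds $J_R$ through Eq.~(\ref{eq:JR}), applied term by term.

\subsubsection{Bounds on $J_F$}

Replace every $\rho$ by $1$ in Eq.~(\ref{eq:JF}). Lowering all squared scalar masses to $x$ and using $2M/(s+M^2)\le s^{-1/2}$ gives
\begin{equation}
J_F\le\frac2{\sqrt x}\int_0^\infty\frac{\sqrt s\,ds}{(1+s)^2}\Big[\Big(1+\frac2s\Big)\ln(1+s)-2\Big]=\frac{3\pi(2\ln2-1)}{\sqrt x}.
\label{eq:F1}
\end{equation}
Lowering instead $x$ and $p$ to zero gives
\begin{equation}
J_F\le2M\int_0^\infty\frac{ds}{s+M^2}\Big[\frac{\varphi(s/y)}{s+q}+\frac{\varphi(s/q)}{s+y}\Big],\qquad\varphi(a)=\int_0^1du\ln(1+ua).
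\label{eq:F0}
\end{equation}
Concavity implies $\varphi(a)\le\ln(1+a/2)$. With the same estimate of the VLL propagator, we find
\begin{equation}
J_F\le\frac{2\pi}{\sqrt q}\ln\Big(1+\sqrt{\frac q{2y}}\Big)+\frac{2\pi}{\sqrt y}\ln\Big(1+\sqrt{\frac y{2q}}\Big)\le\frac{2\pi}{\sqrt q}\Big[\ln\Big(1+\sqrt{\frac q{2y}}\Big)+\frac1{\sqrt2}\Big].
\label{eq:F2}
\end{equation}
Finally, lower $y$ and $q$ to $z$ in Eq.~(\ref{eq:F0}). Since $\ln(1+a)\le(4/e)(1+a)^{1/4}$, we have $\varphi(a)/(1+a)\le(4/e)a^{-3/4}$, and
\begin{equation}
J_F\le\frac{16\sqrt2\,\pi}{e\,z^{1/4}\sqrt M}<\frac{26.2}{z^{1/4}\sqrt M}.
\label{eq:F3}
\end{equation}

\subsubsection{Covering the parameter space}

Four regions exhaust all spectra.

(i) $x\ge1$. Equation~(\ref{eq:F1}) and the first bound in Eq.~(\ref{eq:Bb}) give $\theta|J_3|\le3.65+4\pi/3<7.84$.

(ii) $\sqrt q\ge2.2$. Multiplied by $\min(1,y/\Lambda)$, the last expression in Eq.~(\ref{eq:F2}) is largest at $y=\Lambda$ and decreases with $q$. Hence $\theta J_F\le5.33$. The second bound in Eq.~(\ref{eq:Bb}) gives
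\begin{equation}
\theta|J_R|\le\frac\pi3\Big(\frac2{\sqrt{q-2\Lambda}}+\frac5{4\sqrt q}\Big)+\frac{7\Lambda c_0}{2qM}\le1.67+0.66 .
\end{equation}
Thus $\theta|J_3|<7.7$.

(iii) $M\ge18$. Here $\theta\le\min(1,z/\Lambda)$ and Eq.~(\ref{eq:F3}) give $\theta J_F\le7.32$. Also $\theta|J_R|\le4c_0/M\le0.36$, so again $\theta|J_3|<7.7$.

(iv) $x<1$, $\sqrt q<2.2$ and $0.9\le M<18$. By Eq.~(\ref{eq:ineq}) we may take $\hat q=5.23$ and $\hat y=\min(z+0.51,\,1.64)$ in Eq.~(\ref{eq:J1low}). Combining it with Eq.~(\ref{eq:F3}) and the third bound in Eq.~(\ref{eq:Bb}),
\begin{equation}
\frac{|J_3|}{J_1}\le3\hat y\Big(1+\frac{2\hat y}{M^2}\Big)(5.23+2\hat y)\Big[\frac{26.2\sqrt M}{z^{1/4}}+1.61\Big(3+\frac{1.27}z\Big)\Big].
\end{equation}
For $z\ge1.13$ the right side decreases with $z$. For $0.01\le z\le1.13$ it is a sum of monomials in $z$ and $M$ with positive coefficients. It is then convex in $(\ln z,\ln M)$ and is largest at a corner. At $(z,M)=(0.01,0.9)$, $(0.01,18)$, $(1.13,0.9)$ and $(1.13,18)$ its values are approximately $6430$, $5500$, $6500$ and $4840$. All are below $6600$.

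This proves Eq.~(\ref{eq:main}).

\subsection{A benchmark with two generations}

We take
\begin{align}
&m_H=62~\text{GeV},\quad m_A=365~\text{GeV},\quad m_{H_1^\pm}=m_{S_2^{\pm\pm}}=300~\text{GeV},\quad m_{H_2^\pm}=500~\text{GeV},\quad\sin\beta=\tfrac12,\nonumber\\
&M_1=M_2=4~\text{TeV},\quad\lambda_1=0.1,\quad\lambda_2=1.3,\quad\lambda_4=-0.8,\quad\lambda_S=\lambda_S'=0,
\end{align}
with the small positive $\lambda_L$ of Sec.~\ref{sec:dm}. Equation~(\ref{eq:spec}) fixes
\begin{equation}
\lambda_3=4.16,\qquad\lambda_3'=-2.03,\qquad\lambda_4'=3.96,\qquad\lambda_5=-2.13,\qquad|\lambda_7|=2.29 .
\end{equation}

\subsubsection{Neutrino masses and flavor violation}

By monotonicity, $J_F$ is at least its value (\ref{eq:deg}) at $m=0.5$, where $\eta=64$. We have $\mathcal H\ge0$ and
\begin{equation}
L-2-\mathcal H=\frac L{e^L-1}\Big(L\coth\frac L2-4\Big)<0.05\qquad(L\ge2).
\end{equation}
To check the inequality for $L\le4$, bound the two factors by $0.32$ and $0.15$. For $L\ge4$, use $L(L-4)/(e^L-1)<0.036$ and $2L^2/(e^L-1)^2<0.012$. Therefore
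\begin{equation}
MJ_F\ge4\int_{2.05}^\infty\frac{64\,(L-2.05)}{e^L+64}\,dL=-4\,\text{Li}_2(-64e^{-2.05})>15.0 .
\end{equation}
Since $d=p$, the two square brackets of $B_1$ in Eq.~(\ref{eq:B12}) reduce to $e_q$ and $q'e_q$, so $B_1\ge0$. Since $\bar p'\le y'\le2p'$, we also have $B_2\ge-p'c\ge-p/q=-0.36$. Hence $MJ_R\ge-0.58$, and
\begin{equation}
J_3\ge3.6~\text{TeV}^{-1}.
\end{equation}
We choose $\kappa_{1,2}$ to balance $g$ and $\tilde g$. Equations (\ref{eq:sol}) and (\ref{eq:Z}) then reproduce the central values of the three mixing angles and both squared-mass differences, with
\begin{equation}
|g_{1e}|=|\tilde g_{1\tau}|\le1.61,\qquad|g_{2\mu}|=|\tilde g_{2\mu}|\le0.52,\qquad|g_{2\tau}|,|\tilde g_{2\tau}|<0.08 .
\end{equation}
All other new Yukawa couplings vanish.

The bracket in Eq.~(\ref{eq:box}) is at most $2/[s(s+p)]$, so the integral is at most $0.53~\text{TeV}^{-2}$. This gives $|C_\tau|<2.4\times10^{-3}~\text{TeV}^{-2}$ and
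\begin{equation}
\text{BR}(\tau^-\to e^+\mu^-\mu^-)<5\times10^{-10},
\end{equation}
below present limits of order $10^{-8}$ \cite{BelleII}. The dipole formula of Ref.~\cite{LNR} gives $\text{BR}(\tau\to\mu\gamma)<10^{-11}$.

Muon-to-electron transitions reappear at two loops. The box analogous to Eq.~(\ref{eq:box}) with one muon replaced by a tau has a coefficient of about $0.1\,C_\tau$. Its tau line can be closed onto a photon at the cost of a factor $(\alpha/3\pi)\ln(M^2/m_\tau^2)\simeq0.01$. This suggests $\text{BR}(\mu\to3e)\sim10^{-15}$ and a conversion rate in gold of a few times $10^{-14}$. Both are below current limits, but they are leading-logarithm estimates only.

\subsubsection{Scalar sector and precision observables}

With $\Phi$ along its vacuum direction, the singly charged block of portal couplings exceeds $\text{diag}(\lambda_L,\lambda_4)$ by the positive matrix $\left(\begin{smallmatrix}4.16&2.29\\2.29&3.96\end{smallmatrix}\right)$. The neutral portal couplings are at least $\lambda_L$. Writing $u=|\Phi|^2-v^2/2$, we thus have
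\begin{equation}
\mathcal V-\mathcal V_{\rm vac}\ge\lambda_\Phi u^2+\lambda_4u|S_2|^2+\lambda_2|S_2|^4+d|S_2|^2+\mu_1^2|S_1|^2\ge0,
\end{equation}
because $\lambda_4^2<4\lambda_\Phi\lambda_2$ and $\mu_1^2>0$. The inert vacuum is the global minimum at tree level. The largest eigenvalue of the scalar scattering matrix is $13.5<8\pi$. It belongs to the isosinglet $(\Phi S_1,\tilde\Phi S_2)$ block, whose diagonal entries are $\lambda_3-\lambda_3'$ and $\lambda_4+2\lambda_4'$.

The oblique parameters follow from the standard scalar vacuum polarizations \cite{LL}. The mixing enters through the matrix of $T_3$ in the singly charged sector, whose diagonal entries are $\pm\nu$, with $\nu=\frac12\cos2\beta$, and whose off-diagonal entry has modulus $s_\beta c_\beta$. We find
\begin{align}
16\pi^2\alpha v^2\,T&=\sum_\sigma w_\sigma[F(\sigma,x)+F(\sigma,y)]-F(x,y)+2s_\beta^2F(p,d)+2c_\beta^2F(q,d)-8s_\beta^2c_\beta^2F(p,q),\nonumber\\
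3\pi S&=\tfrac14\mathcal G(x,y)+2s_\beta^2c_\beta^2\,\mathcal G(p,q)-\tfrac34\ln d-\nu(1-\nu)\ln p+\nu(1+\nu)\ln q,
\end{align}
where
\begin{equation}
F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy,\qquad\mathcal G(x,y)=6\int_0^1du\,u(1-u)\ln[ux+(1-u)y].
\end{equation}
The degenerate VLL doublets do not contribute. The benchmark gives $S\simeq0.05$ and $T\simeq0.05$. This is inside the $68\%$ region of the fit quoted in Ref.~\cite{BG}, namely $S=0.008\pm0.071$ and $T=0.021\pm0.055$ with correlation $0.92$.

In the heavy-scalar limit, the $h\to\gamma\gamma$ amplitude is shifted by $\frac13\sum Q^2\,\partial\ln m^2/\partial\ln v^2\simeq0.08$, to be compared with the SM value $-6.5$. The signal strength is $0.98$.

\section{Conclusions}
\label{sec:conc}

We have found that the three-loop model with two inert doublets needs two generations of VLLs. The argument has four parts. (i) The three-loop function is the positive integral (\ref{eq:JF}) plus a remainder controlled by Eq.~(\ref{eq:JR}), for arbitrary scalar masses and mixing. (ii) The short-range $0\nu\beta\beta$ loop function is strictly positive. (iii) With one generation, unitarity and $0\nu\beta\beta$ decay keep $|m^\nu_{ee}|$ below the value required by a rank-two matrix. (iv) With two generations, Eq.~(\ref{eq:sol}) reproduces the data without one-loop $\mu\to e$ transitions, and the required couplings are perturbative.

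The three-loop amplitude was computed at lowest order in the gauge couplings. For the benchmark, we took the relic abundance from existing tree-level studies and only estimated the two-loop flavor violation. We have not recast LHC searches for the charged scalars. Quartic couplings near $4$, although less than half the largest ones used in Ref.~\cite{LNR}, suggest a cutoff not far above the VLL mass. A renormalization-group analysis remains to be done.

The two-generation solution predicts normal ordering, $\sum m_i\simeq66$~meV, a correlation between $\delta$ and $\theta_{23}$, and no observable $0\nu\beta\beta$ decay. The benchmark adds DM near $62$~GeV and a doubly charged scalar at a few hundred GeV that decays to $W^\pm W^\pm$ and missing energy. Oscillation, direct-detection and collider experiments can test it independently.

\end{document}
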